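\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{lem}{Lemma}[section]
\newtheorem{corol}[lem]{Corollary}
\newtheorem{theor}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rema}[lem]{Remark}

\DeclareMathOperator{\sr}{sr}

\begin{document}

\title[Exchange Leavitt path algebras: a direct approach]{A direct approach to exchange Leavitt path algebras and their stable rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, from the defining relations, of the characterization of exchange Leavitt path algebras due to Aranda Pino, Pardo and Siles Molina. It uses no K-theory, Morita theory or classification of ideals. We also obtain their computation of the stable rank without graph traces.
\end{abstract}

\maketitle

\section*{Introduction}

The Leavitt path algebra $L(E)$ of a row-finite graph $E$ was introduced in \cite{AA1, AMP} as a ring-theoretic counterpart of the graph $C^*$-algebra. Guided by the work of Jeong and Park on real rank zero \cite{JP}, Aranda Pino, Pardo and Siles Molina proved that $L(E)$ is an exchange ring exactly when $E$ satisfies condition (K) \cite[Theorem 4.5]{APS}. Their theorem was extended to countable graphs in \cite{AA3} and to all graphs in \cite{G}. A textbook account is \cite[Theorem 3.3.11]{AAS}.

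The hard part is that condition (K) is sufficient. In \cite{APS} this is reduced to algebras with finitely many ideals and then proved by induction along a composition series. That argument depends on the description of the monoid $V(L(E))$ and of the graded ideals \cite{AMP}, the criteria for simplicity and pure infiniteness \cite{AA1, AA2}, the exchange property of purely infinite simple rings \cite{Ara2}, Morita invariance \cite{AGS}, and a $K_0$ criterion for extensions \cite{Ara1}. As far as we know, the later proofs either follow this plan or reduce to a case already proved by it.

The proof given here needs none of those results. Given $x\in R=L(E)$, we construct a von Neumann regular element $a$ in the coset $x+R(x-x^2)$, and a formula then gives the idempotent required by the exchange property. The construction has two steps. First we find an idempotent $u$ such that $x-ux$ is regular. Then we use pairs of closed paths to adjust $x$ within its coset until it generates the right ideal $xR+uR$.

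Several ingredients are borrowed. Working modulo left ideals goes back to Nicholson \cite{N}; for regular elements see also \cite{KL}. The paths in Lemma \ref{cut} are the first entrance paths of \cite{DHS}. The matrix units in Lemma \ref{units} are the usual ones for Cohn algebras \cite[Chapter 1]{AAS}. Lemma \ref{reduce} is a case of the standard reduction argument \cite{C, AA1, AAS}. Lemma \ref{absorb} is close in spirit to Ara's theorem \cite{Ara2} and to the absorption of properly infinite idempotents in \cite[Section 3]{AGPS}. Our contribution is the way these are combined in Propositions \ref{key} and \ref{exch}, which treats one element at a time and needs no composition series.

Section 1 fixes notation and Section 2 contains three computations with paths. Condition (K) enters in Section 3. In Section 4 we complete a self-contained proof of the main theorem of \cite{APS}:

\medskip

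{\bf Theorem \ref{main}.} {\it The following properties of a row-finite graph $E$ are equivalent:
\begin{enumerate}
\item $L(E)$ is an exchange ring.
\item Condition (L) holds in $E/H$ for all hereditary saturated $H\subseteq E^0$.
\item Condition (K) holds in $E$.
\item All ideals of $L(E)$ are graded.
\item Condition (K) holds in $E_H$ and $E/H$ for all hereditary saturated $H\subseteq E^0$.
\item Condition (K) holds in $E_H$ and $E/H$ for at least one hereditary saturated $H\subseteq E^0$.
\end{enumerate}}

\medskip

Section 5 reproves the second theorem of \cite{APS}, which determines the stable rank of these algebras (Theorem \ref{rank}); see \cite{AP, LR} for its later generalizations. We keep the strategy of \cite{DHS, APS} and quote two classical facts of Bass and Vaserstein. Lemma \ref{cut} replaces both the graph traces and the realization of ideals as Leavitt path algebras.

\section{Preliminaries}

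Throughout, $K$ is a field and $E=(E^0,E^1,r,s)$ is a row-finite graph, that is, each vertex emits finitely many edges. Vertices count as paths of length zero, and $|\mu|$ is the length of a path $\mu$. We call $\alpha$ a \emph{prefix} of $\beta$ if $\beta=\alpha\tau$ for some path $\tau$. We write $v\ge w$ when some path goes from $v$ to $w$.

A \emph{closed path} at $v$ is a path of positive length from $v$ to $v$. It is \emph{simple} if it does not visit $v$ in between, and it is a \emph{cycle} if its edges have distinct sources. An \emph{exit} of a cycle is an edge which starts on the cycle but does not belong to it. \emph{Condition (L)} says that all cycles have exits. \emph{Condition (K)} says that there are at least two closed simple paths at each vertex lying on a closed path.

A set $H\subseteq E^0$ is \emph{hereditary} if no edge leads from $H$ to its complement. It is \emph{saturated} if it contains each vertex $v$ with $\emptyset\neq r(s^{-1}(v))\subseteq H$. For hereditary $H$, the graph $E_H$ has vertex set $H$ and edge set $s^{-1}(H)$. The graph $E/H$ has vertex set $E^0\setminus H$ and edge set $r^{-1}(E^0\setminus H)$. If $v$ lies on a closed path, then
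\[
H_v=\{w\in E^0\mid w\not\ge v\}
\]
is hereditary. Every vertex outside $H_v$ reaches $v$ by a path of positive length, so $H_v$ is saturated and $E/H_v$ has no sinks.

The $K$-algebra $R=L(E)$ is generated by orthogonal idempotents $v\in E^0$ and elements $e,e^*$ ($e\in E^1$), subject to
\begin{gather}
e=s(e)\,e\,r(e),\qquad e^*=r(e)\,e^*s(e),\qquad e^*e'=\delta_{e,e'}\,r(e),\notag\\
v=\sum_{s(e)=v}ee^*\quad\text{if $v$ is not a sink.}\label{CK}
\end{gather}
It has a $K$-linear involution $*$ and a $\mathbb Z$-grading with $\deg e=1=-\deg e^*$. Finite sums of vertices are local units, so $x\in xR\cap Rx$ for all $x\in R$. We adjoin an identity $1$ when convenient.

Vertices are nonzero in $R$. Indeed, $R$ acts on the vector space whose basis consists of the paths that are infinite or end at a sink: $v$ projects onto the paths starting at $v$, while $e$ attaches and $e^*$ removes an initial edge $e$, giving $0$ when this is impossible.

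For paths $\alpha$ and $\beta$ the relations give
\begin{equation}\label{rule}
\alpha^*\beta=\begin{cases}\tau&\text{if }\beta=\alpha\tau,\\ \tau^*&\text{if }\alpha=\beta\tau,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
In particular, distinct closed simple paths $\gamma,\eta$ at $v$ satisfy
\begin{equation}\label{pair}
\gamma^*\gamma=\eta^*\eta=v,\qquad \gamma^*\eta=\eta^*\gamma=0.
\end{equation}
By \eqref{rule}, $R$ is spanned by the \emph{monomials} $\mu\nu^*$ with $r(\mu)=r(\nu)$. Those with $\mu,\nu$ in a subgraph $F$ span a subalgebra $S_F$. Those with $r(\mu)$ in a hereditary set $H$ span a graded ideal $I(H)$, which is the ideal generated by $H$.

An element $a$ of a ring $A$ is \emph{regular} if $a\in aAa$. Following \cite{Ara1}, $A$ is an \emph{exchange ring} if for each $x\in A$ there are $\varepsilon,z\in A$ with
\begin{equation}\label{defexch}
\varepsilon^2=\varepsilon\in Ax,\qquad 1-\varepsilon=(1-z)(1-x).
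\end{equation}
The last equation means $\varepsilon=z+x-zx$. The property clearly passes to homomorphic images.

\section{Basic properties of paths}

\begin{lem}\label{cut}
Let $H$ be hereditary and $x\in R$. There are paths $\alpha_1,\dots,\alpha_k$ ($k\geq 0$) ending in $H$, with $\alpha_i^*\alpha_j=0$ for $i\ne j$, and a finite subgraph $F$ with no edge starting in $H$, such that the idempotent $u=\sum_i\alpha_i\alpha_i^*\in I(H)$ satisfies $x-ux\in S_F$. If $x\in I(H)$, we can arrange that $ux=x$.
\end{lem}

\begin{proof}
Write $x=x_0+x_1$, where $x_0$ is a combination of monomials $\mu\nu^*$ with $r(\mu)\notin H$ and $x_1$ is a combination of monomials with $r(\mu)\in H$. Take $x_0=0$ if $x\in I(H)$. Let $F$ consist of all vertices of the paths involved and of those of their edges which start outside $H$. Since $H$ is hereditary, $x_0\in S_F$.

For each monomial $\mu\nu^*$ of $x_1$, take the shortest prefix of $\mu$ ending in $H$. Let $\alpha_1,\dots,\alpha_k$ be the distinct paths so obtained. They lie in $F$, and none is a prefix of another. Hence $\alpha_i^*\alpha_j=0$ for $i\neq j$ and $ux_1=x_1$. Thus $x-ux=x_0-ux_0\in S_F$.
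\end{proof}

\begin{lem}\label{units}
Let $F$ be a finite subgraph, $d\in S_F$ and $n\geq1$. If $d\beta=0$ for all paths $\beta$ of length $n$ in $F$, then $d$ is regular and generates a graded ideal of $R$.
\end{lem}

\begin{proof}
All vertices, edges and paths in this proof are in $F$. The idempotents $q_v=v-\sum_{e\in F^1,\,s(e)=v}ee^*$ satisfy $q_ve=0=e^*q_v$ for all $e\in F^1$. For paths $\alpha,\beta$ with common range $v$, put $m_{\alpha,\beta}=\alpha q_v\beta^*$. By \eqref{rule}, these elements span a left ideal of $S_F$, and
\[
m_{\alpha,\beta}\,m_{\alpha',\beta'}=\delta_{\beta,\alpha'}\,m_{\alpha,\beta'}.
\]
Multiply the telescoping identity
\[
\sum_{v\in F^0}v=\sum_{|\beta|<n}m_{\beta,\beta}+\sum_{|\beta|=n}\beta\beta^*
\]
on the left by $d$. This shows that $d$ is a finite sum $\sum\lambda_{\alpha,\beta}m_{\alpha,\beta}$ with $\lambda_{\alpha,\beta}\in K$. So $d$ lies in a homomorphic image of a finite product of matrix algebras over $K$, and is regular. The ideal generated by $d$ is also generated by the homogeneous elements $\lambda_{\alpha,\beta}m_{\alpha,\beta}=m_{\alpha,\alpha}\,d\,m_{\beta,\beta}$.
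\end{proof}

\begin{lem}\label{reduce}
Let $\gamma\neq\eta$ be closed simple paths at $v$, and let $p\neq0$ be a linear combination of paths ending at $v$. Then $v=tpz$ for some $t,z\in R$.
\end{lem}

\begin{proof}
Let $\alpha$ be a shortest path occurring in $p$, with coefficient $\lambda\neq0$. Then $\alpha^*p=\lambda v+\sum_i\lambda_i\mu_i$, where the $\mu_i$ are closed paths at $v$. Each closed path at $v$ factors uniquely into closed simple paths. Choose $m\geq1$ so that each $\mu_i$ has at most $m$ factors, and put $\rho=\gamma^m\eta$. The factor in position $m+1$ is $\eta$ for $\rho$ and $\gamma$ for $\mu_i\rho$. Hence $\rho^*\mu_i\rho=0$ by \eqref{pair}, and $\rho^*\alpha^*p\rho=\lambda v$.
\end{proof}

\section{Condition (K)}

In this section $E$ satisfies condition (K). For $c\in R$, define
\begin{align*}
V(c)&=\{v\in E^0\mid v\text{ lies on a closed path and }v=tcz\text{ for some }t,z\in R\},\\
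H(c)&=\{w\in E^0\mid v\ge w\text{ for some }v\in V(c)\}.
\end{align*}
The set $H(c)$ is hereditary. It lies in the ideal generated by $c$, because $w=\mu^*v\mu$ for any path $\mu$ from $v$ to $w$.

\begin{prop}\label{key}
Let $c\in R$ and $H=H(c)$, and let $F$ be a finite subgraph with no edge starting in $H$. If $d\in S_F$ and $c-d\in I(H)$, then $d$ is regular and generates a graded ideal of $R$.
\end{prop}

\begin{proof}
Write $d$ and $c-d$ as combinations of monomials $\mu\nu^*$, with $r(\nu)\in H$ in the case of $c-d$. Let $n\geq1$ exceed all the lengths $|\nu|$. If $\beta$ is a path in $F$ with $|\beta|\ge n$, then $d\beta$ is a combination of paths ending at $r(\beta)$. Moreover $(c-d)\beta=0$, since no proper prefix of $\beta$ ends in $H$.

Suppose that $d\beta'\ne0$ for some path $\beta'$ in $F$ of length $n+|F^0|$. Two prefixes of $\beta'$ of length at least $n$ have the same range $v$; let $\beta$ be one of them. Then $v$ lies on a closed path in $F$, so $v\notin H$. But Lemma \ref{reduce} applies to $c\beta=d\beta\neq0$ and gives $v\in V(c)\subseteq H$. Hence there is no such $\beta'$, and Lemma \ref{units} applies.
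\end{proof}

\begin{corol}\label{graded}
Every ideal $N$ of $R$ is graded.
\end{corol}

\begin{proof}
Let $c\in N$ and $H=H(c)$. Apply Lemma \ref{cut} to $H$ and $c$, and put $d=c-uc\in N$. By Proposition \ref{key}, $I(H)+RdR$ is a graded ideal. It contains $c$ and is contained in $N$, so the homogeneous components of $c$ lie in $N$.
\end{proof}

The next lemma uses two closed paths to merge two generators of a right ideal into one.

\begin{lem}\label{absorb}
Let $a,c\in R$, and let $\alpha$ be a path ending in $H(c)$. Then $a'R=aR+\alpha R$ for some $a'\in a+Rc$.
\end{lem}

\begin{proof}
Choose $v\in V(c)$ and a path $\mu$ from $v$ to $r(\alpha)$. The element $b=\alpha\mu^*$ satisfies $bv=b$ and $b\mu=\alpha$, so $bR=\alpha R$. Write $v=tz$ with $t\in Rc$ and $z\in Rv$. Take closed simple paths $\gamma\ne\eta$ at $v$, and set
\[
a'=a+(az\gamma^*+b\eta^*-az)\,t .
\]
Then $a'\in a+Rc$ and $a'\in aR+bR$. Since $a'z=az\gamma^*+b\eta^*$, equations \eqref{pair} give
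\[
a'z\gamma=az,\qquad a'z\eta=b.
\]
Thus $a'R$ contains $az$ and $b$. By the formula for $a'$, it also contains $a$.
\end{proof}

\section{Exchange Leavitt path algebras}

\begin{prop}\label{exch}
If $E$ satisfies condition (K), then $R=L(E)$ is an exchange ring.
\end{prop}

\begin{proof}
Let $x\in R$, $c=x-x^2$ and $H=H(c)$. Apply Lemma \ref{cut} to $H$ and $x$, obtaining $u=\sum_{i=1}^k\alpha_i\alpha_i^*$ and $y=x-ux\in S_F$.

The element $d=y-y^2\in S_F$ is congruent to $c$ modulo $I(H)$. By Proposition \ref{key}, $d=dd'd$ for some $d'\in R$. As in McCoy's lemma \cite{M}, put $f=y+dd'(1-y)\in yR$, so that $fy=y^2+d=y$. Since $uy=0$, the element
\[
g=u+f-fu\in yR+uR
\]
satisfies $gy=y$ and $gu=u$.

Applying Lemma \ref{absorb} to $\alpha_1,\dots,\alpha_k$ in turn, we obtain $a=x+tc$, with $t\in R$, such that
\[
aR=xR+\sum_i\alpha_iR=xR+uR=yR+uR.
\]
Hence $g=ab$ for some $b\in R$, and $a=ga=aba$.

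Now $h=ba$ is an idempotent with $(1-a)(1-h)=1-h$, so $(1-h)(1-a)$ is an idempotent. Its complement $\varepsilon=h+a-ha$ lies in $Ra\subseteq Rx$, and
\[
1-\varepsilon=(1-h)(1-a)=(1-h)(1-tx)(1-x).
\]
This is \eqref{defexch}.
\end{proof}

For the converse we use, as in \cite{APS}, a corner isomorphic to a Laurent polynomial ring.

\begin{lem}\label{noexit}
If a graph $G$ has a cycle without exits, then $A=L(G)$ is not an exchange ring and has an ideal which is not graded.
\end{lem}

\begin{proof}
Let $\gamma$ be such a cycle, based at $v$. By \eqref{CK}, $\tau\tau^*=v$ for every path $\tau$ starting at $v$. In particular $\gamma$ is a unit of $B=vAv$, with inverse $\gamma^*$. Two paths from $v$ with the same range have the form $\gamma^i\tau$ and $\gamma^j\tau$, so the integer powers of $\gamma$ span $B$. They are nonzero and have distinct degrees, whence $B\cong K[X,X^{-1}]$. Put $x=\gamma+\gamma^2$. Neither $x$ nor $v-x$ is a unit of $B$.

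Since $AxA\cap B=Bx$ does not contain $\gamma$, the ideal $AxA$ is not graded.

Suppose that $\varepsilon,z\in A$ satisfy \eqref{defexch}. Then $\varepsilon v=\varepsilon$, so $v\varepsilon\in Bx$ is an idempotent of the domain $B$. As $x$ is not a unit, $v\varepsilon=0$. But then $v=v(1-\varepsilon)v=(v-vzv)(v-x)$, a contradiction.
\end{proof}

\begin{theor}[{\cite[Theorem 4.5]{APS}}]\label{main}
The following properties of a row-finite graph $E$ are equivalent:
\begin{enumerate}
\item $L(E)$ is an exchange ring.
\item Condition (L) holds in $E/H$ for all hereditary saturated $H\subseteq E^0$.
\item Condition (K) holds in $E$.
\item All ideals of $L(E)$ are graded.
\item Condition (K) holds in $E_H$ and $E/H$ for all hereditary saturated $H\subseteq E^0$.
\item Condition (K) holds in $E_H$ and $E/H$ for at least one hereditary saturated $H\subseteq E^0$.
\end{enumerate}
\end{theor}

\begin{proof}
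$(3)\Rightarrow(1)$ is Proposition \ref{exch}, and $(3)\Rightarrow(4)$ is Corollary \ref{graded}.

$(1)\Rightarrow(2)$ and $(4)\Rightarrow(2)$. Send the generators belonging to $E/H$ to themselves and the other generators to $0$. Since $H$ is hereditary and saturated, this respects the relations and defines a graded epimorphism $L(E)\to L(E/H)$. Each of (1) and (4) therefore passes to $L(E/H)$, and Lemma \ref{noexit} gives (2).

$(2)\Rightarrow(3)$. Suppose that $\gamma$ is the only closed simple path at $v$. A shortest closed path at $v$ is a cycle, so $\gamma$ is a cycle, and it lies in $E/H_v$. By (2) it has an exit $e$ with $r(e)\ge v$. Follow $\gamma$ up to $s(e)$, then $e$, then a shortest path to $v$. This is a second closed simple path at $v$, a contradiction.

$(3)\Rightarrow(5)\Rightarrow(6)\Rightarrow(3)$. Let $H$ be hereditary. A closed path at $v$ lies entirely in $E_H$ if $v\in H$, and entirely in $E/H$ if $v\notin H$. So $E$ satisfies condition (K) if and only if both $E_H$ and $E/H$ do. For $(5)\Rightarrow(6)$, take $H=E^0$.
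\end{proof}

\begin{rema}
Sections 2 and 3 and Proposition \ref{exch} use neither row-finiteness nor relation \eqref{CK}. They therefore prove $(3)\Rightarrow(1)$ and $(3)\Rightarrow(4)$, without change, for Leavitt path algebras of arbitrary graphs and for Cohn path algebras.
\end{rema}

\section{Stable rank under condition (K)}

Let $A$ be an ideal of a unital ring. A vector $(b_1,\dots,b_n)$ is \emph{$A$-unimodular} if $\sum_i a_ib_i=1$ for some $(a_1,\dots,a_n)$, with both vectors congruent to $(1,0,\dots,0)$ modulo $A$. An $A$-unimodular vector $(b_1,\dots,b_{m+1})$ is \emph{reducible} if $(b_i+t_ib_{m+1})_{i=1}^m$ is $A$-unimodular for some $t_i\in A$. The \emph{stable rank} $\sr(A)$ is the least $m\geq 1$ such that all $A$-unimodular vectors of length $m+1$ are reducible, or $\infty$ if there is none. It does not depend on the ambient ring.

We use two classical facts. Finite-dimensional unital algebras have stable rank $1$ \cite{B}. For any ideal $I$ of a ring $A$, \cite[Theorem 4]{V} states that
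\begin{equation}\label{vas}
\max\{\sr(I),\sr(A/I)\}\le\sr(A)\le\max\{\sr(I),\sr(A/I)+1\}.
\end{equation}

A graph without sinks is \emph{cofinal} if every vertex connects to some vertex of every infinite path.

\begin{lem}\label{lower}
Let $E$ satisfy condition (K). If $E$ has a cycle, then $\sr(R)\ge2$. If $E$ is nonempty, finite, cofinal and without sinks, then $\sr(R)=\infty$.
\end{lem}

\begin{proof}
Suppose that $(z_1,\dots,z_m)\equiv(1,0,\dots,0)$ modulo $R$, that $z_i^*z_j=\delta_{i,j}$, and that the idempotent $q=1-\sum_{i=1}^m z_iz_i^*$ is nonzero. Then $(z_1^*,\dots,z_m^*,q)$ is $R$-unimodular but not reducible. Indeed, if $\sum_i a_i(z_i^*+t_iq)=1$, then right multiplication by $z_j$ gives $a_j=z_j$, and left multiplication by $q$ then gives $q=0$.

Under either hypothesis there are closed simple paths $\gamma\neq\eta$ at some vertex $v$. For the first assertion take $m=1$ and $z_1=1-v+\gamma$; here $q\eta=\eta\ne0$.

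For the second, $R$ is unital and we take it as the ambient ring. Let $\beta$ range over the paths of length $|E^0|$, so that $1=\sum_\beta\beta\beta^*$ by \eqref{CK}. Each $\beta$ contains a closed path, so cofinality gives a path $\mu_\beta$ from $v$ to $r(\beta)$. Choose pairwise distinct positive integers $k(i,\beta)$ and set
\[
z_i=\sum_\beta\gamma^{k(i,\beta)}\eta\,\mu_\beta\,\beta^*\qquad(i\ge1).
\]
By \eqref{pair}, $z_i^*z_j=\delta_{i,j}$. The first paragraph applies for every $m$, because $qz_{m+1}=z_{m+1}\ne0$.
\end{proof}

The final computation in the next proof is the one in \cite[Lemma 6.1]{APS}.

\begin{lem}\label{upper}
Let $H$ be hereditary, and suppose that $\{w\in E^0\mid w\ge v\}$ is infinite for all $v\in H$. Then $\sr(I(H))\le2$.
\end{lem}

\begin{proof}
Let $a_1b_1+a_2b_2+a_3b_3=1$, with both vectors congruent to $(1,0,0)$ modulo $I(H)$. Lemma \ref{cut} gives $u=\sum_i\alpha_i\alpha_i^*$ with $r(\alpha_i)\in H$ and $ub_3=b_3$. All but finitely many vertices $w$ satisfy $a_2w=0=wb_2$. So we can choose paths $\mu_i$ with $r(\mu_i)=r(\alpha_i)$ whose sources are distinct vertices of this kind. Then $\sigma=\sum_i\mu_i\alpha_i^*\in I(H)$ satisfies $\sigma^*\sigma=u$ and $a_2\sigma=0=\sigma^*b_2$. Therefore
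\[
a_1b_1+(a_2+a_3\sigma^*)(b_2+\sigma b_3)=1.\qedhere
\]
\end{proof}

\begin{theor}[{\cite[Theorem 7.6]{APS}}]\label{rank}
Suppose that the row-finite graph $E$ satisfies condition (K).
\begin{enumerate}
\item If $E$ has no cycles, then $\sr(L(E))=1$.
\item If $E/H$ is nonempty, finite, cofinal and without sinks for some hereditary saturated $H$, then $\sr(L(E))=\infty$.
\item In all other cases $\sr(L(E))=2$.
\end{enumerate}
\end{theor}

\begin{proof}
Let $T$ be the hereditary set of vertices that can be reached from a closed path. The ring $R/I(T)$ is the directed union of the images of the algebras $S_F$, where $F$ runs over the finite subgraphs with no vertex in $T$. Each such $F$ is acyclic, so $S_F$ is a finite-dimensional unital algebra. Hence $\sr(R/I(T))=1$. This proves (1), where $T=\emptyset$.

In case (2), $E/H$ satisfies condition (K) and $L(E/H)$ is a quotient of $R$. Apply Lemma \ref{lower} and \eqref{vas}.

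In case (3), we claim that $M(v)=\{w\mid w\ge v\}$ is infinite for each $v$ on a closed path, and hence for each $v\in T$. Otherwise, choose $v$ on a closed path with $M(v)$ finite and of least size. The graph $E/H_v$ has vertex set $M(v)$ and no sinks. Any infinite path in it meets a vertex $v'$ lying on a closed path. Then $M(v')\subseteq M(v)$, with equality by minimality. So $E/H_v$ is cofinal and we are in case (2), a contradiction.

Now Lemma \ref{upper} gives $\sr(I(T))\le2$, so $\sr(R)\le2$ by \eqref{vas}. Equality follows from Lemma \ref{lower}.
\end{proof}

\end{document}
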